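\documentclass[aps,prl,10pt,notitlepage,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}[1]{\|#1\|_{\rm fl}}
\newcommand{\inj}[1]{\|#1\|_{\rm inj}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\large\bf Universality of the energy landscape in $p$-spin glasses with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that a $p$-spin glass, $p\geq3$, whose couplings form an interacting random tensor has the same \emph{energy landscape} as a Gaussian one. The two disorders can be drawn jointly so that the Hamiltonians, which are of order $N$, differ by $O(N^{2-p/2})$ at every spin configuration. This exponent is optimal. The result is non-perturbative, and holds in every stable Gaussian phase of any finite sum of invariant interactions, melonic or not. Stability is decided by $p+1$ explicit inequalities, and convex potentials require no selection of a phase. The Gaussian free energy, predicted with replicas by Bonzom, Gurau and Smerlak, follows at all temperatures. For $p\geq5$ the error vanishes, so that the Gibbs measure itself and the $O(1)$ fluctuations of the ground state are universal too.
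\end{abstract}
\maketitle

\paragraph{Introduction.}

Mean-field spin glasses are solved for Gaussian couplings, and the solution is then carried over to other distributions by a universality theorem. For independent couplings such theorems exist for Ising \cite{CH} and spherical \cite{SS} spins, and for pair interactions they tolerate weak dependence \cite{Rollin,NPV}. Strong correlations are another matter: if the coupling matrix comes from a rotation invariant ensemble, the free energy depends on its spectral law \cite{OAI}.

Bonzom, Gurau and Smerlak \cite{BGS} argued that interactions between $p\geq3$ spins behave differently. They drew the couplings $J$ from a tensor model with a melonic potential, and found that the replica Hamiltonian is the Gaussian one with a dressed variance (see \cite{KLPT} for an analogue in the SYK model). Their power counting holds order by order in the potential, for a fixed integer number of replicas, and at leading order in $N$. The rigorous result behind it, Gurau's universality theorem \cite{Gurau}, concerns invariants of fixed degree. Its hypothesis has been verified for weak quartic interactions \cite{Gurau,DGR}, and \cite{Smith} describes the present situation. But the leading values of these invariants do not determine the free energy, since a rank-one perturbation of $J$ that is too small to affect them can change the energy at order $N$. We know of no earlier proof of the prediction of \cite{BGS}.

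In this Letter we prove a stronger statement. We construct $J$ together with a Gaussian tensor $J^{0}$ so that, with probability at least $1-e^{-N}$,
\be\label{main}
\sup_{S}\,|H_J(S)-H_{J^0}(S)|\leq C N^{2-p/2}.
\ee
This compares individual samples, uniformly in the spins. We show that $(i)$ it holds for arbitrary bubbles, with couplings of any size and sign, in every stable Gaussian phase, $(ii)$ the equation for the dressed variance used in \cite{BGS} does not by itself guarantee that such a phase exists, and $(iii)$ the exponent $2-p/2$ cannot be lowered.

Our approach is to drive the Langevin equations of $J$ and $J^0$ with the same noise. This device is familiar from matrix and vector models \cite{GS,SSZZ}, and melonic Langevin equations were studied in \cite{KLO}. Two observations give it the strength needed here. First, tensor contractions are bounded uniformly in $N$ in the very norm that measures the Hamiltonian. Second, the linearized force differs appreciably from the Gaussian one only along $O(N^2)$ directions, where the dynamics can be solved. Our bounds on flattenings follow the method of Mingo and Speicher \cite{MS}; see also \cite{KKEG}.

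We begin by defining the models and listing the results that we borrow. We then bound tensor contractions and estimate the force at a Gaussian tensor. These estimates lead to the universality theorem, whose limits we establish last.

\paragraph{$p$-spin glass models.}

Fix $p\geq3$. As in \cite{BGS}, the couplings form a complex tensor $J\in(\mathbb C^N)^{\otimes p}$, and
\be
H_J(S)=-2\re\sum_{i_1,\dots,i_p}J_{i_1\cdots i_p}S_{i_1}\cdots S_{i_p},\qquad
F(J)=-\frac1\beta\ln\int d\Omega(S)\,e^{-\beta H_J(S)}.
\ee
Here $\Omega$ is any probability measure on real spins with $\sum_iS_i^2\leq N$, and the supremum in \eqref{main} runs over this whole ball. The disorder has weight
\be
d\nu(J)=e^{-N^{p-1}W(J)}\,dJ\,d\overline J,\qquad W(J)=|J|^2/\sigma^2+V(J).
\ee

Tensors and matrices carry the real inner product $(X,Y)=\re X\cdot\overline Y$ and its norm $|X|$. We call the index positions $1,\dots,p$ colors. For a nonempty proper set $A$ of colors, the \emph{flattening} $X_{(A)}$ is $X$ read as a matrix whose rows are the indices in $A$. We put $M_A=J_{(A)}J_{(A)}^\dagger$ and
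\be
\epsilon=N^{1-p/2},\qquad \fl X=\max_A\op{X_{(A)}},\qquad
\inj X=\epsilon^{-1}\max_x\,(X,x),
\ee
where $x=x_1\otimes\cdots\otimes x_p$ runs over products of unit vectors. Thus $\inj{\cdot}$ is a rescaled injective norm. We have
\be\label{norms}
\fl X\leq\inj X\leq\epsilon^{-1}|X|,\qquad
\fl X\leq|X|\leq\sqrt N\fl X,\qquad
\sup_S|H_X(S)|\leq2N\inj X .
\ee
The first inequality holds because a flattening consists of $\epsilon^{-2}$ blocks of size $N\times N$, each of norm at most $\epsilon\inj X$. By the last one, \eqref{main} will follow from $\inj{J-J^0}\leq C\epsilon$. Throughout, $N$ is large and $C$ denotes constants independent of $N$.

\paragraph{Large random tensors.}

A \emph{bubble} $B$ is a connected bipartite graph with $m_B$ white and $m_B$ black vertices, each meeting one edge of every color. Placing $J$ on white vertices and $\overline J$ on black ones, and contracting along edges, gives the $U(N)^p$ invariant $\tr_B(J)$. Cutting an edge $e$ gives an $N\times N$ matrix $K_{B,e}(J)$ with trace $\tr_B(J)$. We take for $W$ any finite sum
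\be
W=\sum_Bt_B\tr_B,
\ee
in which the two-vertex bubble has coefficient $1/\sigma^2$. The $t_B$ are independent of $N$, and exchanging black and white conjugates them, so that $W$ is real.

A bubble is \emph{melonic} if it is built from the two-vertex bubble by repeatedly inserting, on an edge, two vertices joined by $p-1$ edges. Given a pairing of the white with the black vertices, a \emph{face} $f$ of color $c$ is a cycle that alternates between pairs and edges of color $c$. Its length $\ell_f$ is its number of pairs. Let $g$ be the Gaussian tensor with weight $e^{-N^{p-1}|g|^2}$. By Wick's theorem, each pairing contributes $N^{\#\text{faces}-(p-1)m_B}$ to $\E\tr_B(g)$.

We borrow four results.
\begin{itemize}
\item \emph{Melonic dominance} \cite{Gurau}. A pairing has at most $(p-1)m_B+1$ faces. Equality is possible if and only if $B$ is melonic, and then for exactly one pairing, the \emph{dominant} one. Hence $\gamma_B(N):=\E\tr_B(g)/N=\gamma_B+O(1/N)$, where $\gamma_B$ is $1$ for melonic $B$ and $0$ otherwise.
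\item \emph{Vertex ordering} \cite{LEC}. Suppose that a connected graph stays connected when any one vertex is deleted, and let $uv$ be an edge. Then its vertices can be ordered from $u$ to $v$ so that every other vertex has both an earlier and a later neighbor.
\item \emph{Gaussian moments} \cite{Pisier}. For a locally Lipschitz function $\phi$ of a standard Gaussian vector and $q\geq2$, we have $\|\phi-\E\phi\|_{L^q}\leq C\sqrt q\,\|\,|\nabla\phi|\,\|_{L^q}$.
\item \emph{Iterated Khintchine inequality} \cite{HP,BLNH}. Take a real $(r+2)$-linear form on Euclidean spaces of dimension at most $d$, and fill its last $r$ slots with independent standard Gaussian vectors. The expected operator norm of the resulting matrix is at most $C_r(\ln 2d)^{r/2}$ times the largest norm of a flattening that separates the first two slots.
\end{itemize}

The dressed variance of \cite{BGS} is a root $G>0$ of
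\be\label{SD}
\sum_{B\text{ melonic}}t_B\,m_B\,G^{m_B}=1 .
\ee
We call the root \emph{stable} if the $p+1$ numbers
\be\label{lambda}
\lambda_0=\sum_{B\text{ melonic}}t_BG^{m_B}m_B^2,\qquad
\lambda_c=\sum_{B\text{ melonic}}t_BG^{m_B}\sum_{f\text{ of color }c}\ell_f^2\quad(1\leq c\leq p)
\ee
are positive, the faces being those of the dominant pairing. For the quartic model $V=t\tr M_1^2$ one finds $\lambda_0=\lambda_1=1+2tG^2$, and $\lambda_c=1$ for $c\geq2$. Its perturbative root is therefore stable for all $t>-1/(8\sigma^4)$.

Our accuracy is high enough to see finite-size corrections to $G$. When $\lambda_0\neq0$, the implicit function theorem gives a root $G_N=G+O(1/N)$ of
\be\label{SDN}
\sum_Bt_B\,m_B\,\gamma_B(N)\,G_N^{m_B}=1,
\ee
and the Gaussian tensor in \eqref{main} will be $J^0=\sqrt{G_N}\,g$.

In general $\nu$ has infinite mass, as in the quartic model with $t<0$, and \eqref{SD} may have several roots. One must then select a phase. Let $m_*$ be the largest $m_B$ occurring in $W$. For $0<\eta\leq1$, the \emph{Gaussian phase} $\cD_\eta$ is the set of $J$ such that
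\be\label{phase}
\op{K_{B,e}(J)-\gamma_BG^{m_B}}\leq\eta\quad(m_B\leq2m_*,\ e\in B),\qquad
\op{J_{(A)}}\leq\eta\quad(2\leq|A|\leq p-2).
\ee
These conditions are mild. The tolerance $\eta$ does not shrink with $N$, and $\cD_\eta$ contains tensors whose Hamiltonian reaches order $N^{p/2}$. The disorder distribution $\mu_N$ is the normalized restriction of $\nu$ to a set $\cD$, in any of three settings.
\begin{itemize}
\item[(a)] $W$ is arbitrary, $G$ is any stable root, and $\cD=\cD_\eta$ for a sufficiently small fixed $\eta$.
\item[(b)] $V$ is convex for every $N$, and $\cD$ is the whole space. This covers all combinations of the $\tr M_A^k$ with positive coefficients, however large, since these are powers of Schatten norms.
\item[(c)] The bubbles are arbitrary, $\cD=\{\fl J\leq L\}$ for a given $L>\sigma$, and the coefficients of $V$ are small enough, independently of $N$. This is the analogue of the usual cutoff in matrix models \cite{GM}.
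\end{itemize}
We shall see that in (b) there is a unique root and that it is stable. In (c) we take the root near $\sigma^2$, for which every $\lambda_c$ is near $1$.

\paragraph{Bounds on bubbles.}

Let us place a different tensor $X_w$ on each vertex $w$ of a bubble, and write $P_{B,v}$ for the tensor obtained by leaving the vertex $v$ empty. We claim that
\begin{align}
\|P_{B,v}\|&\leq\prod_{w\neq v}\|X_w\|\qquad\text{for both }\fl{\cdot}\text{ and }\inj{\cdot},\label{P}\\
\op{K_{B,e}}&\leq\prod_w\fl{X_w},\qquad
|\tr_B|\leq|X_u|\,|X_v|\prod_{w\neq u,v}\fl{X_w}\quad(u\neq v).\label{K}
\end{align}
Note first that $B-v$ is connected, since any two edges at $v$ lie on a two-colored cycle. For the same reason no single edge disconnects $B$.

For the injective norm, attach unit vectors to the free legs of $B-v$ and choose a spanning tree. It leaves out $(p-2)(m_B-1)$ edges. Once their indices are fixed, contracting the tree leaf by leaf bounds it by $\prod_{w\neq v}\epsilon\inj{X_w}$. This product has $2m_B-1$ factors, and there are $\epsilon^{2-2m_B}$ choices of indices, which gives \eqref{P}.

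For the trace, add an auxiliary edge $uv$ and order the vertices from $u$ to $v$. Each intermediate vertex maps its earlier legs to its later legs by a flattening of $X_w$, tensored with an identity. The trace is a matrix element of the composition of these maps between $X_u$ and $X_v$, and the bound follows.

To bound the flattening $A$ of $P_{B,v}$, split $v$ into two vertices carrying the colors in $A$ and $A^c$, and join them by an auxiliary edge. This graph also survives the deletion of any vertex, so the same argument gives \eqref{P}. Finally, $K_{B,e}$ is the product of flattenings of $P_{B,v}$ and $X_v$, where $v$ is an end of $e$.

We need one refinement. If $2\leq|A|\leq p-2$, then some intermediate vertex acts through a flattening $A'$ with $2\leq|A'|\leq p-2$. Otherwise each of the $2m_B-1$ intermediate vertices would change the number of open legs by $\pm(p-2)$. Then $|A^c|-|A|$ would be an odd multiple of $p-2$, whereas its modulus is at most $p-4$.

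\paragraph{The force at a Gaussian tensor.}

Assume $\lambda_0\neq0$, and rescale $J$ so that $G_N=1$. The couplings become $t_BG_N^{m_B}$, which we call $t_B$ again. The set \eqref{phase} then lies between the sets $\cD_{\eta/C}$ and $\cD_{C\eta}$ defined with $G=1$, and we use nothing else about it. The non-Gaussian part of the force is
\be
R(J)=\tfrac12\nabla W(J)-J=\sum_Bt_B\sum_{v\text{ black}}P_{B,v}(J)-J .
\ee
By \eqref{P}, $R$ and its derivative $R'$ are bounded and Lipschitz on bounded sets of either norm, uniformly in $N$.

We write $\phi\prec a$ if $\|\phi\|_{L^{kN}}\leq C_ka$ for every fixed $k$. Such bounds can be multiplied, and they imply $|\phi|\leq Ca$ outside an event of probability $e^{-2N}$. Since the entries of $g$ have variance $\epsilon^2/N$, the moment inequality gives
\be\label{rule}
|\nabla\phi(g)|\prec a\quad\Longrightarrow\quad\phi(g)-\E\phi(g)\prec\epsilon a .
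\ee
Taking the supremum of a multilinear form over unit vectors of $\mathbb C^N$ preserves $\prec$, because it is at most twice the maximum over a net of $C^N$ points. With \eqref{K} and the usual bound on the expected norm of a Gaussian matrix, we obtain
\be\label{gauss}
\inj g\prec1,\qquad\op{K_{B,e}(g)-\gamma_B(N)}\prec\epsilon,\qquad
\op{g_{(A)}}\prec N^{-1/2}\quad(2\leq|A|\leq p-2).
\ee

Next we expand $W$ in Wick-ordered polynomials. Contracting a white with a black vertex deletes both, reconnects the edges color by color, and gives a factor $N^{1-p}$. A closed loop without vertices is worth $N$. Counting such loops as components, each contraction adds at most $p-1$ components. Hence a remaining graph $B'$ with $\kappa$ components, loops excluded, has coefficient $O(N^{1-\kappa})$. The two-vertex graph has coefficient $\sum_Bt_Bm_B\gamma_B(N)$, which is $1$ by \eqref{SDN}. Therefore
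\be\label{wick}
R=\tfrac12\nabla\widetilde W,\qquad
\widetilde W=\sum_{B'}w_{B'}:\!\tr_{B'}\!:\,,\qquad w_{B'}=O(N^{1-\kappa(B')}),
\ee
where the graphs $B'$ may be disconnected and have $2n\geq4$ vertices.

The polynomial $\tr_{B'}$ has $N^{pn}$ terms, so $:\!\tr_{B'}\!:$ has variance $O(N^{pn-2n(p-1)})=O(\epsilon^{2n})$. For a polynomial of bounded degree, the Hermite expansion gives $\E|\nabla\phi|^2\leq CN^{p-1}\operatorname{Var}\phi$. Thus $\E|R(g)|^2\leq CN^{p-1}\epsilon^4$. Let $\phi=(R(g),x)$, with $x$ a product of unit vectors. By invariance, $\phi$ is centered and has the law of each of the $2N^p$ real coordinates of $R(g)$. So
\be
\E\phi^2\leq C\epsilon^4/N,\qquad\E|\nabla\phi|^2\leq C\epsilon^2 .
\ee
Moreover $\op{\nabla^2\phi}\prec1$ by \eqref{K}, since $\fl x=1$. Applying \eqref{rule} to $|\nabla\phi|$ gives $|\nabla\phi|\prec\epsilon$, and applying it to $\phi$ then gives $\phi\prec\epsilon^2$. Taking the supremum over $x$, we get
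\be\label{force}
\inj{R(g)}\prec\epsilon .
\ee

The derivative $R'(g)$ is not small, and we must identify its main part. Consider a network with $h$ edges, two marked vertices, and $r$ further vertices carrying $g$ or $\overline g$. Suppose that at least $k$ edges must be cut to separate the marked vertices. After Wick ordering, the network is a bilinear form in the marked vertices, with expected operator norm at most
\be\label{cut}
C(\ln N)^{r/2}\,N^{[h-r(p-1)-k]/2}.
\ee
Indeed, with independent tensors $g_1,\dots,g_r$ this is the Khintchine inequality, applied to real and imaginary parts: a flattening that cuts $k'$ edges has norm $N^{(h-k')/2}$. The Wick-ordered form is $r^{r/2}$ times the conditional expectation of that form given $g=r^{-1/2}\sum_ig_i$, so Jensen's inequality gives \eqref{cut}.

A term of $\nabla^2\widetilde W$ has $h=pn$ and $r=2n-2$. Including $w_{B'}$, its power of $N$ is at most
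\be
2-\kappa-k/2-(n-2)(p-2)/2 .
\ee
Since $k\geq2$ when $\kappa=1$, this is at most $-1/2$ unless $n=2$ and $(\kappa,k)$ is $(1,2)$ or $(2,0)$. These exceptions are $\tr M_c^2$ and $|J|^4$, with one derivative acting on each quadratic factor. Call their coefficients $w_c$ and $w_0/N$. Dropping the Wick ordering in these terms costs $O(\epsilon^2)$, so the main part of $(X,R'(g)X)$ is
\be\label{quartic}
\sum_{c=1}^pw_c\,\big|X_{(c)}g_{(c)}^\dagger+g_{(c)}X_{(c)}^\dagger\big|^2+\frac{4w_0}N\,(g,X)^2 .
\ee

A contraction contributes to $w_0,\dots,w_p$ at leading order exactly when pairing the two vertices of each quadratic factor completes it to a dominant pairing. Conversely, omit two pairs from a dominant pairing. If they share no face, what remains is $|J|^4$. If they share $j\geq1$ faces, what remains is connected, its coefficient is $O(1)$, and the two pairs contribute $N^{2-j}$. Dominance then forces $j=1$, and we get $\tr M_c^2$ with $c$ the color of the shared face. Using \eqref{SD} and $\sum_{f\text{ of color }c}\ell_f=m_B$, we find up to $O(1/N)$
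\be\label{w}
w_c=\sum_{B\text{ melonic}}t_B\sum_{f\text{ of color }c}\binom{\ell_f}2=\frac{\lambda_c-1}2\quad(c\geq1),\qquad
\sum_{c=0}^pw_c=\sum_{B\text{ melonic}}t_B\binom{m_B}2=\frac{\lambda_0-1}2 .
\ee

Let $a=(a_0,\dots,a_p)$ be a list of Hermitian $N\times N$ matrices, with $a_0$ a multiple of the identity and the others traceless. Put $\Gamma_ga=\sum_{c=0}^pa_cg$, where $a_c$ acts on color $c$ and $a_0$ on any one color. Let $\Lambda$ multiply $a_c$ by $2(\lambda_c-1)$. The components $c$ and $0$ of the adjoint $\Gamma_g^*X$ are the traceless and scalar parts of $\frac12(X_{(c)}g_{(c)}^\dagger+g_{(c)}X_{(c)}^\dagger)$. Hence \eqref{quartic} and \eqref{w} say that
\be\label{hessian}
R'(g)=\Gamma_g\Lambda\Gamma_g^*+\Xi,\qquad\op\Xi\prec N^{-1/4}.
\ee
Here \eqref{cut} bounds the mean of $\op\Xi$, and \eqref{rule} applies because its gradient is $\prec1$ by \eqref{K}. Similarly, if $g'$ is a copy of $g$ with correlation $\rho\in[0,1]$, then
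\be\label{gram}
\Gamma_{g'}^*\Gamma_g=\rho+\Xi',\qquad\op{\Xi'}\prec N^{-1/4}.
\ee
To see this, write $g'$ as a combination of $g$ and an independent copy. The form $(\Gamma_{g'}a',\Gamma_ga)$ has mean $\rho\,(a',a)$, and its fluctuation is a sum of networks with $h=p+2$ and $r=k=2$.

\paragraph{Universality in the couplings.}

We now let $G$ be stable, and drive both tensors with one standard Brownian motion $\omega$:
\be\label{langevin}
dJ_\tau=-\big(J_\tau+R(J_\tau)\big)d\tau+N^{(1-p)/2}d\omega_\tau,\qquad
dg_\tau=-g_\tau\,d\tau+N^{(1-p)/2}d\omega_\tau .
\ee
The process $g_\tau$ is stationary, $J_0$ is drawn independently from $\mu_N$, and we stop at time $T=N$. Outside an event of probability $N^Ce^{-2N}$, the bounds \eqref{gauss}, \eqref{force}, \eqref{hessian} and \eqref{gram} hold at all times, or pairs of times, in $[0,T]$. This follows from a union bound on a polynomially fine grid and the Gaussian tail of the increments between grid points, since every quantity involved has a Lipschitz constant polynomial in $N$ on $\{|g|\leq N\}$. We work on this good event and proceed in four steps.

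\emph{1. The linearized equation.} Let $\dot D=-D-R'(g_\tau)D$, and put $\Gamma_\tau=\Gamma_{g_\tau}$ and $a_\tau=\Gamma_\tau^*D_\tau$. By \eqref{hessian} and \eqref{gram},
\begin{align}
D_\tau&=e^{-\tau}D_0-\int_0^\tau e^{s-\tau}\,\Gamma_s\Lambda a_s\,ds-\Big\{\int_0^\tau e^{s-\tau}\,\Xi_sD_s\,ds\Big\},\\
a_\tau&=e^{-\tau}\Gamma_\tau^*D_0-\int_0^\tau e^{2(s-\tau)}\Lambda a_s\,ds-\Big\{\int_0^\tau e^{s-\tau}\big(\Xi'_{\tau s}\Lambda a_s+\Gamma_\tau^*\Xi_sD_s\big)ds\Big\}.
\end{align}
Fix $0<\alpha<\min(1,2\lambda_0,\dots,2\lambda_p)$, and measure $z=(D,a)$ by $\sup_\tau e^{\alpha\tau}(\|D_\tau\|+\|a_\tau\|)$. We use three versions of this norm. In the first, both terms are Euclidean. In the other two, $D$ is measured by $\fl\cdot$ or $\inj\cdot$, and $a$ by $\max_c\op{a_c}$. The maps $\Gamma_\tau$ and $\Gamma_\tau^*$ are bounded in all three versions. So is $R'(g_\tau)$, by \eqref{P} and \eqref{K}, and hence so are $\Xi$ and $\Xi'$.

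Without the braces, the second equation with an arbitrary source $b_\tau$ has the solution
\be
a_\tau=b_\tau-\Lambda\int_0^\tau e^{-(2+\Lambda)(\tau-s)}b_s\,ds,
\ee
and the first equation then gives $D$. The eigenvalues of $2+\Lambda$ are the $2\lambda_c>\alpha$, so this solution operator is bounded in all three norms. The full system thus reads $z=z^0+\mathcal Qz$, where $\|z^0\|\leq C\|D_0\|$ and $\|\mathcal Q\|\leq C$.

In the Euclidean version we even have $\|\mathcal Q\|\leq CN^{-1/4}$. By \eqref{norms}, the three norms differ by fixed powers of $N$. A fixed power of $\mathcal Q$ therefore has norm at most $1/2$ in each of them, and $(1-\mathcal Q)^{-1}$ is bounded. The initial time played no role, so in all three norms
\be\label{linear}
\|D_\tau\|\leq Ce^{-\alpha(\tau-s)}\|D_s\|,\qquad0\leq s\leq\tau\leq T .
\ee

\emph{2. The nonlinear equation.} Let $\|\cdot\|$ be $\fl\cdot$ or $\inj\cdot$. The noise cancels in $D=J-g$, which obeys
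\be
\dot D=-D-R'(g)D-R(g)-\big[R(g+D)-R(g)-R'(g)D\big].
\ee
On a ball $\|D\|\leq\delta\leq1$, the bracket vanishes at $0$ and has Lipschitz constant $C\delta$. Until $D$ leaves this ball, Duhamel's formula with \eqref{force} and \eqref{linear} gives
\be
\sup_{\tau\geq s}\|D_\tau\|\leq C\|D_s\|+C\epsilon+C\delta\sup_{\tau\geq s}\|D_\tau\|.
\ee
Take $\delta$ small. By continuity there is a constant $\delta_0>0$ such that, if $\|D_s\|\leq\delta_0$, then $D$ stays in the ball up to time $T$ and $\|D_\tau\|\leq C(\|D_s\|+\epsilon)$. The same estimate with the weight $e^{\alpha\tau/2}$ shows that two such solutions differ by at most $Ce^{-\alpha(\tau-s)/2}$.

Let $\widetilde J$ be the solution started from $g_s$ at time $s$. The first statement, in the injective norm, gives $\inj{\widetilde J_T-g_T}\leq C\epsilon$. The second, in the flattening norm, shows that any solution that is $\delta_0$-close to $g_s$ at time $s$ approaches $\widetilde J$ exponentially fast. This absorbs the powers of $N$ in \eqref{norms}, and so
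\be\label{attract}
\fl{J_s-g_s}\leq\delta_0\ \text{ for some }s\leq T/2\quad\Longrightarrow\quad\inj{J_T-g_T}\leq C\epsilon .
\ee

\emph{3. Approaching the Gaussian trajectory.} We verify the hypothesis of \eqref{attract} in setting (a). In this step the constants do not depend on $\eta$, and $N$ is large given $\eta$.

First, $\fl{R(J)}\leq C\sqrt\eta$ on $\cD_\eta$. For the flattenings with $2\leq|A|\leq p-2$, this follows from the refinement of \eqref{P}. For a single color, $R_{(c)}R_{(c)}^\dagger$ is a linear combination, with bounded coefficients, of matrices $K_{B,e}$ with $m_B\leq2m_*$. Indeed each of its terms glues two bubbles with one vertex deleted, and is therefore connected. By \eqref{phase} this combination varies by at most $C\eta$ over $\cD_\eta$. By \eqref{gauss} and \eqref{force} it is $O(\epsilon^2)$ at some point of $\cD_\eta$.

Second, the free evolution $Y_\tau=g_\tau+e^{-\tau}(J_0-g_0)$ stays in $\cD_{C\eta}$. Given $J_0$, it has the law of $e^{-\tau}J_0+\sqrt{1-e^{-2\tau}}\,g$. Let us average $K_{B,e}(Y_\tau)$ over $g$. After $j$ contractions there is a factor $N^{(1-p)j}$, and there are at most $(p-1)j$ components besides the one containing $e$. The average is thus a polynomial, with bounded coefficients, in the matrices $K_{B',e'}(J_0)$ with $m_{B'}\leq m_B$ and their normalized traces. If $J_0$ were Gaussian, $Y_\tau$ would be too. By \eqref{gauss}, the polynomial therefore equals $\gamma_B+o(1)$ when its arguments are the $\gamma_{B'}$. For $J_0\in\cD_\eta$ it is then within $C\eta$ of $\gamma_B$. The fluctuations about this average are $\prec\epsilon$ by \eqref{K} and \eqref{rule}, and the second condition in \eqref{phase} follows from \eqref{gauss}. The grid argument makes these bounds uniform in $\tau$, and we include them in the good event.

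Now $\frac d{d\tau}(J-Y)=-(J-Y)-R(J)$. While $\fl{J-Y}\leq1$, the two facts above give $\fl{R(J)}\leq C\sqrt\eta+C\fl{J-Y}$. If $e^{Cs}\sqrt\eta$ is small, Gronwall's lemma yields
\be
\fl{J_s-g_s}\leq Ce^{Cs}\sqrt\eta+Ce^{-s}.
\ee
We choose $s$ large and then $\eta$ small, so that the right side is below $\delta_0$.

Setting (c) is simpler. For small couplings, $R$ has Lipschitz constant at most $1/2$ on any prescribed ball of $\fl\cdot$. Hence $\fl{D_\tau}\leq e^{-\tau/2}\fl{D_0}+C\epsilon$, and \eqref{attract} applies.

\emph{4. The law of $J_T$.} In settings (a) and (c), $J_T$ lies in $\cD$ on the good event, by \eqref{attract}, \eqref{gauss} and \eqref{K}. Kill the diffusion when $|J|$ reaches $N$, which does not happen on that event. Its transition kernel $\Pi_T$ is symmetric with respect to $\nu$, so for every measurable $\mathcal A\subset\cD$,
\be
\int_{\cD}\Pi_T(J,\mathcal A)\,d\nu(J)=\int_{\mathcal A}\Pi_T(J,\cD)\,d\nu(J)\leq\nu(\mathcal A).
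\ee
The law of $J_T$, restricted to the good event, is thus dominated by $\mu_N$. We set $J=J_T$ on the good event, and otherwise draw $J$ from the missing part of $\mu_N$. Then $J$ has exactly the law $\mu_N$, and $g_T$ is exactly Gaussian.

It remains to treat setting (b). The polynomial $v(x)=\lim_N\E V(xg)/N$ is even and convex, so $xv'(x)$ is nondecreasing for $x\geq0$. In the original units, \eqref{SD} reads $x^2/\sigma^2+xv'(x)/2=1$ with $x=\sqrt G$. It has a unique positive root, and $\lambda_0>0$ there. Testing $1+R'(g)=\frac12\nabla^2W\geq0$ on $\Gamma_ga$, and using \eqref{hessian} and \eqref{gram}, gives $2\lambda_c-1\geq0$. The root is therefore stable.

In this setting $J_\tau$ is stationary with law $\mu_N$. Since $W$ is uniformly convex, $|J_T-\widetilde J_T|\leq e^{-T/C}|J_0-g_0|$, where $\widetilde J$ starts from $g_0$. Moreover $\mu_N$ is even and uniformly log-concave, hence sub-Gaussian, so $|J_0|\leq N$ outside an event of probability $e^{-2N}$. Step 2 again gives $\inj{J_T-g_T}\leq C\epsilon$.

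Undoing the rescaling, we arrive at our main result.

\begin{theorem}[Universality of the landscape]\label{thm}
Let $p\geq3$. In each of the settings (a), (b) and (c), and for all large $N$, a tensor $J$ of law $\mu_N$ and a Gaussian tensor $J^0=\sqrt{G_N}\,g$ can be defined on one probability space so that, with probability at least $1-e^{-N}$,
\be
\inj{J-J^0}\leq CN^{1-p/2},\qquad\sup_{|S|^2\leq N}|H_J(S)-H_{J^0}(S)|\leq CN^{2-p/2}.
\ee
\end{theorem}

If $\nu$ has finite mass and gives $\cD_\eta$ a fraction $1-o(1)$ of it, then the conclusion in (a) holds for the unrestricted measure with probability $1-o(1)$. By \eqref{gauss} and \eqref{K}, this condition is also necessary for the bound on $\inj{J-J^0}$.

One may replace $G_N$ by $G$ when $p\leq4$, since then $1/N\leq\epsilon$. One may also do so when $V$ is melonic: each insertion places a matrix $M_c=1+O(\epsilon)$ on an edge, so $\gamma_B(N)=1+O(\epsilon)$. In the remaining cases, non-melonic bubbles can matter. For instance, $\tr M_{\{1,2\}}^2$ has $\gamma_B(N)=N^{-1}+N^{3-p}$ and shifts extensive energies at order one.

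The physical consequences can now be read off.
\begin{itemize}
\item For all $p\geq3$, $|F(J)-F(J^0)|\leq CN^{2-p/2}$, simultaneously for all spin measures and all temperatures, including zero. The quenched averages obey the same bound, because $|F(J)|\leq2N^{p/2}|J|$ makes the exceptional event negligible. The limit of $F/N$ is thus that of the Gaussian model with covariance $2GN(S\cdot S'/N)^p$. This is the Parisi formula for Ising spins \cite{Tal,Pan} and the Crisanti--Sommers formula for spherical spins \cite{TalS,Chen}, which proves the prediction of \cite{BGS} in these settings.
\item The ratio of the two Gibbs measures lies between $e^{\pm2\beta CN^{2-p/2}}$. It is bounded for $p=4$. For $p\geq5$ it tends to $1$ uniformly, so the Gibbs measures, and with them all overlap distributions, agree asymptotically in total variation, sample by sample.
\item For $p\geq5$, comparison of Dirichlet forms \cite{HS} shows that the spectral gaps of the two Ising heat-bath dynamics have ratio tending to $1$, even where both are exponentially small. The centered ground state energy of the spherical model has the Gumbel limit found for Gaussian couplings in \cite{SZ}.
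\end{itemize}

\paragraph{Limits of universality.}

We first show that stability cannot be dropped. Let $G$ solve \eqref{SD} with $\lambda_c<0$ for some $c$, and let $\delta>0$ be small. If $c\geq1$, let $\Theta$ act on color $c$ by $e^{a/2}$, where $a$ is diagonal and traceless with entries $\pm\delta$ (and one zero if $N$ is odd). If $c=0$, let $\Theta=e^{\delta/2}$. In the first case $\det\Theta=1$, and each face of color $c$ acquires a factor $\cosh(\ell_f\delta)$ at large $N$. In the second, $G$ becomes $Ge^\delta$ and the real determinant of $\Theta$ is $e^{\delta N^p}$. Wick's theorem and \eqref{rule} give, in probability for $J=\sqrt G\,g$,
\be\label{gain}
\frac{W(\Theta J)-W(J)}N-\frac{\ln\det\Theta}{N^p}\longrightarrow\frac{\lambda_c\delta^2}2+O(\delta^3)<0 .
\ee
Suppose that $J$, drawn from $\nu$ restricted to $\cD_\eta$, could be coupled to $g$ with $\fl{J-\sqrt Gg}\to0$ in probability. By \eqref{K}, the limit \eqref{gain} would hold for $J$ too. For small $\delta$, $\Theta$ would then map a set of probability $1-o(1)$ to a subset of $\cD_\eta$ of exponentially larger weight, which is impossible.

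For example, take $V=t(\tr M_2^2-\tr M_1^2)$. Equation \eqref{SD} gives $G=\sigma^2$ for every $t$ and shows no singularity. Yet $\lambda_1=1-2t\sigma^4$, and the Gaussian phase is lost for $t>1/(2\sigma^4)$.

We turn to the exponent in \eqref{main}. Take $V=t\tr M_1^2$ with $t>0$, on the whole space, and rescale so that $G_N=1$. Write $M=M_1=1+\Delta$ and $W=t_1\tr M+t_2\tr M^2$, where $t_1+2t_2=1+O(\epsilon^2)$ and $t_1+4t_2\to\lambda_1>1$. Put $\zeta=\sqrt N\epsilon$, and denote traceless parts by $^\circ$. The estimates below hold with probability tending to one. We shall find a statistic of the Hamiltonian that distinguishes $t>0$ from $t=0$ at scale $\zeta$.

In the polar decomposition $J_{(1)}=M^{1/2}U_{(1)}$, the tensor $U$ is independent of $M$ and its law does not depend on $t$. The density of $M$ is proportional to $(\det M)^{N^{p-1}-N}e^{-N^{p-1}W}$. Integration by parts along the vector field $M^2-M$ gives
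\be
N^{p-1}\,\E\tr\big[\Delta\,(t_1M+2t_2M^2-1+\epsilon^2)\big]=\E\big[2N\tr M-N^2\big].
\ee
By Theorem \ref{thm} and \eqref{gauss}, $\op\Delta\leq C\epsilon$ outside an exponentially unlikely event, whose contribution is negligible because $J$ is sub-Gaussian. Hence $\lambda_1\E|\Delta|^2=(1+o(1))\zeta^2$. The density of $M$ is uniformly log-concave, so $|\Delta|$ has variance $O(N^{1-p})=o(\zeta^2)$. For $t=0$, concentration follows from \eqref{rule}, and $\tr\Delta$ is centered with variance $\epsilon^2$. Therefore
\be\label{Delta}
|\Delta^\circ|^2\leq\big(\lambda_1^{-1}+o(1)\big)\zeta^2\quad(t>0),\qquad
|\Delta^\circ|^2=(1+o(1))\zeta^2\quad(t=0).
\ee

The Hamiltonian sees only $\Sigma J$, where $\Sigma$ is the orthogonal projection on real symmetric tensors. This projection does not increase $\fl\cdot$. Let $y(J)=M_1(\Sigma J)^\circ$, a quadratic map with $|y'(X)Y|\leq2\fl X|\Sigma Y|$. Since $\E y(g)=0$, \eqref{rule} gives $\op{y(g)}\prec\epsilon$. It also shows that $|y(g)|=y_N+o(\zeta)$ for a deterministic $y_N=O(\zeta)$.

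Let $a$ be Hermitian and $b$ real, symmetric and traceless, both acting on color $1$. The form $(b,y'(g)\,ag)=2(\Sigma ag,b\Sigma g)$ has mean $\theta\,(b,a)$ with $\theta\to1/(p\cdot p!)$. Indeed, symmetrization spreads $b$ evenly over the $p$ colors, terms containing $\tr b$ vanish, and the leading term has $b$ on color $1$ and the identity permutation in $\Sigma$. The fluctuation is $o(1)$ in operator norm, by \eqref{cut} with $h=p+2$ and $r=k=2$. Hence
\be
y'(g)\,ag=\theta\re a^\circ+o(|a|)
\ee
uniformly in $a$, with the real part taken entrywise. The same holds with $U$ in place of $g$, because the polar factor of $g$ is within $C\epsilon$ of $g$ in $\fl\cdot$. Expanding $M^{1/2}=1+\Delta/2+O(\epsilon^2)$ gives, for $t\geq0$,
\be
y(J)=y(U)+\tfrac12\theta\re\Delta^\circ+o(\zeta).
\ee
The case $t=0$ shows that $|y(U)|=O(\zeta)$.

The matrix $\Delta^\circ$ is unitarily invariant and independent of $U$. Average over its eigenvectors, using Schur's lemma. Then $(y(U),\Delta^\circ)$ has mean square $|y(U)|^2|\Delta^\circ|^2/(N^2-1)$, and $|\re\Delta^\circ|^2$ has mean $(\frac12+o(1))|\Delta^\circ|^2$. The Poincar\'e inequality on the unitary group bounds the variance of $|\re\Delta^\circ|$ by $C\op\Delta^2=o(\zeta^2)$. Thus
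\be
|y(J)|^2=|y(U)|^2+\tfrac18\theta^2|\Delta^\circ|^2+o(\zeta^2).
\ee
The case $t=0$ determines $|y(U)|^2$ up to $o(\zeta^2)$, and \eqref{Delta} then gives $|y(J)|\leq y_N-\zeta/C$ for $t>0$.

Now couple $J$ in any way to $s_Ng$, where $s_N\geq0$ is deterministic. Passing to subsequences, either $s_N\to1$ or $s_N$ stays away from $1$. In the first case $|y(s_Ng)|=y_N+o(\zeta)$, and the bound on $y'$ gives $|\Sigma(J-s_Ng)|\geq\zeta/C$. In the second case this distance is at least of order $\sqrt N$, since $|\Sigma g|^2$ and, by Theorem \ref{thm}, $|\Sigma J|^2$ are both $(1+o(1))N/(2\,p!)$. Finally, polarization and \eqref{norms} give
\be
\sup_{|S|^2=N}|H_X(S)|\geq N\inj{\Sigma X}/C\geq\sqrt N\,|\Sigma X|/C .
\ee
Since $\sqrt N\zeta=N^{2-p/2}$, we have established the following.

\begin{theorem}[Optimality]
(i) If a root $G$ of \eqref{SD} has some $\lambda_c<0$, then for no fixed $\eta$ can a tensor $J$ drawn from $\nu$ restricted to $\cD_\eta$ be coupled to $g$ so that $\fl{J-\sqrt Gg}\to0$ in probability.

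(ii) Let $p\geq3$ and $V=t\tr M_1^2$ with $t>0$. For every coupling of $J$ with a deterministic multiple $J^0$ of $g$, with probability tending to one,
\be
\sup_{|S|^2=N}|H_J(S)-H_{J^0}(S)|\geq N^{2-p/2}/C .
\ee
\end{theorem}

In particular, $p=5$ is the smallest order at which the whole landscape is universal up to a vanishing error.

\paragraph{Conclusion and outlook.}

In a stable Gaussian phase, invariant correlations of the disorder rescale the $p$-spin Hamiltonian and otherwise change it by at most $O(N^{2-p/2})$, uniformly in the spins. This identifies the free energy without replicas, and for $p\geq5$ it identifies the Gibbs measure as well.

We have not treated the marginal case, in which the smallest $\lambda_c$ vanishes. For a non-convex potential with a convergent integral, we have also not decided which phase carries the weight. Finally, our lower bound concerns the worst spin configuration. Typical configurations may be less affected, and it is natural to ask whether the two Gibbs measures already merge at $p=4$.

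\end{document}
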